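\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rk}{Remark}

\newcommand\D{\mathcal{D}}
\newcommand\E{\mathcal{E}}
\newcommand\F{\mathcal{F}}
\newcommand\oo{\omega}
\newcommand\p{\partial}
\newcommand\ve{\varepsilon}
\newcommand\vk{\varkappa}

\begin{document}

\title[Integration of class $\oo=1$ systems by elimination]
{Integration of Lie class $\oo=1$ \\ linear systems by elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kruglikov's theorem on compatible linear systems of scalar PDEs
on the plane with a single simple characteristic: generically they are solved in closed form
and quadratures, and otherwise they reduce to ODEs. The proof repeats one step of linear
elimination. It expresses genericity as the non-vanishing of one determinant, and we show
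that this condition is open and dense.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\E=\{F_1u=\dots=F_ru=0\}$ be a system of linear PDEs with smooth coefficients for one
function $u(x,y)$. Denote by $\E_j$ the set of $j$-jets satisfying all prolonged equations
of order $\le j$. The system is supposed to be compatible and regular. By this we shall mean
only that, for all large $j$, the set $\E_j$ is a vector bundle and the projection
$\E_j\to\E_{j-1}$ is onto. The kernel $g_j$ of this projection is the symbol.

The system has {\it class\/} $\oo$ if $\dim g_j=\oo$ for large $j$. Class $\oo=0$ consists of
Frobenius systems, which amount to ODEs. For $\oo=1$ there is one characteristic, and the number
 $$
\vk=\sum_{i\ge0}(\dim g_i-1)=\operatorname{rank}\E_j-(j+1)\qquad(j\gg0)
 $$
is called the {\it complexity\/} of $\E$.

S.\,Lie \cite{L} reduced systems of class $\oo=1$ to ODEs. B.\,Kruglikov \cite{K1} found that
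in the linear case differentiations and quadratures generically suffice. His argument goes
through a generalization of the Laplace transformation. Here we obtain the result directly.

\subsection{Main results}

As in \cite{K1}, everything is local and the characteristic is taken to be $X=\p_x$, so that
$g_j$ is spanned by $dy^j$ for large $j$. The following is Theorem 1 of \cite{K1}, with the
reduction and the word ``generic'' made precise.

\begin{theorem}\label{Main}
Let $\E$ be a linear system of class $\oo=1$ with characteristic $\p_x$ and complexity $\vk$.
Generically $\E$ is solved in closed form with one quadrature, and in the other cases it
reduces to a system of class $\oo=0$. More precisely:

{\rm(a)} Near every point of an open dense set there is a differential substitution
$u\mapsto(z_1,\dots,z_m,w)$, $0\le m\le\vk$, which transforms $\E$ into
 \begin{equation}\label{NF}
z_x=Az,\quad z_y=Bz,\qquad w_x=aw+cz.
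 \end{equation}
The equations for $z$ form a compatible Frobenius system. The inverse substitution is
$u=L[w]+hz$, where $L$ is a differential operator in $\p_y$ of order $\vk-m$. All coefficients
are found from those of $\E$ by arithmetic operations and differentiations.

{\rm(b)} There is a function $\Delta$, found in the same way, such that {\rm(a)} holds with $m=0$
near every point where $\Delta\ne0$. The general solution is then
 \begin{equation}\label{CF}
u=L\bigl[e^{\int a\,dx}f(y)\bigr],\qquad f\text{ arbitrary}.
 \end{equation}

{\rm(c)} For any point $o$, the condition $\Delta(o)\ne0$ is open and dense among such systems
of complexity $\vk$ defined near $o$.
\end{theorem}

Here $z$ is a column, $A,B$ are matrices and $c,h$ are rows. In (c) systems are compared in the
$C^\infty$ topology, through the coefficients of their prolonged equations of a common large order.

\begin{rk}
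The set in (a) omits only points where a rank met in the elimination is not locally constant.
Even at these points $\E$ is integrated by linear ODEs, see formula (\ref{INT}). The systems that are
generic in the sense of \cite{K1} have $m=0$ (\S\ref{S32}), and so do some systems that are
singular there (\S\ref{S23}).
\end{rk}

\subsection{Background and outline}

We need linear algebra over smooth functions and the existence theorem for linear ODEs and
Frobenius systems. The elimination step is borrowed from the theory of Pfaffian systems and of
linear control systems \cite{C,S,Fl,AMP}, and $\Delta$ is the controllability determinant of
\cite{SM}. What makes them applicable is that the step, performed in the variable $y$,
preserves the shape of the equations in $x$.

In Section \ref{S1} we write $\E$ as a first order system. Section \ref{S2} proves (a) and (b).
Section \ref{S3} proves (c) and then recovers the decrease of complexity under Laplace
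transformations, which the proof of Theorem \ref{Main} does not use. Earlier work is discussed
in Section \ref{S4}.

\section{First order form of linear class $\oo=1$ systems}\label{S1}

\subsection{A model case: two equations of the 2nd order}\label{S11}

Take a compatible pair $u_{xx}=Au_x$, $u_{xy}=Bu_x+bu$. With $z=u_x$ it reads
 $$
z_x=Az,\qquad z_y=Bz+bu,\qquad u_x=z.
 $$
If $b\equiv0$, this is (\ref{NF}). If $b\ne0$, the middle equation eliminates $u$ and leaves only
$z_x=Az$; cf.\ \cite[\S1.1]{K1}. We shall bring every $\E$ to a similar form with a vector $z$,
and then remove the unknowns one at a time.

\subsection{Adapted pairs}\label{S12}

Let $\F$ be the ring of smooth functions on a small open set, which may be shrunk finitely many
times. Put $Y=\p_y$. Let $\D=\F[X,Y]$ be the ring of differential operators and $\D_j$ the set of
operators of order $\le j$. The module
 $$
M=\D\big/(\D F_1+\dots+\D F_r)
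 $$
consists of linear differential expressions in $u$ modulo the equations; the class of $1$ is
denoted by $u$. Bases, ranks and spans $\langle\,\cdot\,\rangle$ are taken over $\F$.

\begin{dfn}
Let $V=\langle z_1,\dots,z_n\rangle\subset M$ and $w\in M$. The pair $(V,w)$ is {\it adapted of
size\/} $n$ if $z_1,\dots,z_n,w,Yw,Y^2w,\dots$ is a basis of $M$ and
 $$
XV\subset V,\qquad YV\subset V+\F w,\qquad Xw\in V+\F w.
 $$
\end{dfn}

In matrix notation, with a column $b$, these inclusions say
 \begin{equation}\label{FO}
Xz=Az,\qquad Yz=Bz+bw,\qquad Xw=aw+cz.
 \end{equation}
We write $W_{-1}=V$ and $W_j=V+\langle w,\dots,Y^jw\rangle$. Then $XW_j\subset W_j$ and
$YW_j\subset W_{j+1}$.

\begin{prop}\label{P1}
Adapted pairs exist near every point. For any adapted pair the substitution $u\mapsto(z,w)$ is a
bijection between the solutions of $\E$ and the solutions of {\rm(\ref{FO})}.
\end{prop}

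\begin{proof}
Put $M_j=\D_ju$. For large $j$ the quotient of $\D_j$ by the prolonged equations of order $\le j$
is the module of sections of $\E_j^*$. Since the projections are onto, each of these quotients
embeds into the next one. Hence $M_j=\Gamma(\E_j^*)$ and $M_j/M_{j-1}=\Gamma(g_j^*)$.
As $g_j$ is spanned by $dy^j$, the element $Y^ju$ is a basis of $M_j/M_{j-1}$, and all other
derivatives of order $j$ lie in $M_{j-1}$. Thus for large $k$ the pair $(M_{k-1},Y^ku)$ is adapted,
of size $\vk+k$. Its coefficients are found by solving the prolonged equations of order
$\le k+1$ as linear algebraic equations.

Now let $(V,w)$ be any adapted pair. A solution of $\E$ gives a solution of (\ref{FO}), and is
recovered from it by expanding $u$ in the basis. Conversely, let functions $z^*,w^*$ satisfy
(\ref{FO}). Define an $\F$-linear map $s:M\to\F$ by $s(z)=z^*$, $s(Y^jw)=\p_y^jw^*$.
It commutes with $Y$ on the basis, and so everywhere. It commutes with $X$ on $z$ and $w$,
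hence on all $Y^jw$, and so everywhere. Therefore $u^*=s(u)$ satisfies $Pu^*=s(Pu)$ for all
$P\in\D$. This means that $u^*$ solves $\E$ and is mapped to $(z^*,w^*)$.
\end{proof}

\section{Elimination for linear systems}\label{S2}

\subsection{The elimination step}\label{S21}

\begin{prop}\label{Step}
Let $(V,w)$ be adapted of size $n$. An element $w'\in V$ with $Yw'\equiv w\bmod V$ exists near
a point $o$ if and only if $b(o)\ne0$. Any such $w'$, together with
 $$
V'=\{v\in V:\ Yv\in V\},
 $$
forms an adapted pair of size $n-1$, and $W'_{j+1}=W_j$ for $j\ge-1$.
\end{prop}

\begin{proof}
For a row of functions $\lambda$ we have $Y(\lambda z)\equiv(\lambda b)\,w\bmod V$. This gives
the first claim. If, say, $b_n(o)\ne0$, it also shows that $V'$ has the basis
$z_i-(b_i/b_n)z_n$, $i<n$, that $w'=z_n/b_n$ is a possible choice, and that
$V=V'\oplus\F w'$ for every choice.

Since $Y^{j+1}w'\equiv Y^jw\bmod W_{j-1}$, the passage from $w,Yw,\dots$ to
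$Yw',Y^2w',\dots$ is a triangular change of basis, and $W'_{j+1}=W_j$. Both $YV'$ and $Xw'$
lie in $V=V'+\F w'$. Finally, if $v\in V'$, then $Xv\in V$ and
 $$
Y(Xv)=X(Yv)\in XV\subset V.
 $$
Hence $XV'\subset V'$.
\end{proof}

\subsection{Proof of the main result: parts (a) and (b)}\label{S22}

Start with the pair $(M_{k-1},Y^ku)$. Whenever $w=Y^ju$ with $j\ge1$ and
$u,\dots,Y^{j-1}u\in V$, we can take $w'=Y^{j-1}u$, and then $u,\dots,Y^{j-2}u\in V'$.
So near any point $k$ steps lead to an adapted pair $(V,u)$ of size $\vk$. We call it the
{\it principal pair}. It has $W_j=M_j$ for $j\ge k-1$.

\begin{proof}[Proof of\/ {\rm(a)}]
Continue from the principal pair, inside any given open set. If $b\equiv0$, in particular if
the size is $0$, stop. Otherwise pass to a neighborhood of a point where $b\ne0$ and apply
Proposition \ref{Step}. We stop at some size $m\ge0$, after $\vk-m$ steps. As the initial open set
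was arbitrary, the neighborhoods so obtained have dense union.

With $b=0$ system (\ref{FO}) is (\ref{NF}), and it is equivalent to $\E$ by Proposition \ref{P1}.
The identity $XYz=YXz$ in $M$ is the Frobenius condition $B_x+BA=A_y+AB$. Each step shifts the
filtration by one, so the final pair satisfies $u\equiv Y^{\vk-m}w\bmod W_{\vk-m-1}$. This is the
formula $u=L[w]+hz$. Only arithmetic operations and differentiations were used.
\end{proof}

Once $z$ is known, the last equation of (\ref{NF}) is solved by quadratures:
 $$
w=\rho\cdot\Bigl(f(y)+\int\rho^{-1}cz\,dx\Bigr),\qquad\rho=e^{\int a\,dx}.
 $$
For $m=0$ this gives (\ref{CF}).

\begin{proof}[Proof of\/ {\rm(b)}]
For an adapted pair let $\nabla=\p_y-B$ act on columns of functions, and put
 $$
\Delta=\det(b,\nabla b,\dots,\nabla^{n-1}b)\qquad(\Delta=1\text{ if }n=0).
 $$
The function $\Delta$ in Theorem \ref{Main} is that of the principal pair. A change of basis
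$z\mapsto Gz$ sends $\nabla^jb$ to $G\nabla^jb$, and so multiplies $\Delta$ by $\det G$.

In the situation of Proposition \ref{Step} use the basis $(z',w')$ of $V$, where $z'$ is a basis
of $V'$. Then
 $$
b=\begin{pmatrix}0\\1\end{pmatrix},\qquad
\nabla\begin{pmatrix}p\\q\end{pmatrix}=\begin{pmatrix}\nabla'p-q\,b'\\ \ast\end{pmatrix}.
 $$
By induction the upper block of $\nabla^{j+1}b$ is $-(\nabla')^jb'$ plus a combination of
$(\nabla')^ib'$, $i<j$. Hence $\Delta=\pm\Delta'$.

Now if $\Delta(o)\ne0$ and $n>0$, then $b(o)\ne0$, the step can be made near $o$, and
$\Delta'(o)\ne0$ again. So the elimination runs down to size $0$.
\end{proof}

The same computation shows that $\Delta\equiv0$ wherever the elimination stops with $m>0$.

\subsection{An example of calculation}\label{S23}

For a constant $\mu$ the system
 $$
u_{xx}=0,\qquad u_{xyy}=u_y-xu_{xy}-\mu u_x
 $$
is compatible, with $\vk=2$. Its principal pair has the basis $z_1=u_x$, $z_2=u-xu_x-u_{xy}$, and
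 $$
Xz=0,\quad Yz_1=u-xz_1-z_2,\quad Yz_2=\mu z_1,\quad Xu=z_1;\qquad\Delta=-\mu.
 $$
One step gives the pair $(\langle z_2\rangle,z_1)$. If $\mu=0$ we stop, and $u=f'(y)+xf(y)+C$.
If $\mu\ne0$, a second step gives $w=z_2/\mu$ with $Xw=0$, and
 $$
u=f''(y)+xf'(y)+\mu f(y).
 $$
The Laplace transformation $v=u_x$ kills the solution $u=1$, so it has no differential inverse.
This is the singular case $\Upsilon^{2\rm a}_{23}$ of \cite{K1}.

\section{The role of genericity}\label{S3}

\subsection{Proof of the main result: part (c)}\label{S31}

The function $\Delta$ is obtained from the coefficients of $\E$ by finitely many differentiations
and arithmetic operations, with denominators that do not vanish at $o$. So the condition
$\Delta(o)\ne0$ is open. For density we need perturbations that respect the compatibility
conditions, and therefore we first solve these conditions.

\begin{prop}\label{P3}
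Near any point there are a basis $z$ of the principal pair, an element $f\in M$, a function
$\rho(x,y)>0$, a row $\phi(x,y)$ and a column $\psi(y)$ such that
 \begin{equation}\label{ST}
u=\rho\,(f+\phi z),\qquad Xz=0,\quad Xf=0,\quad Yz=\psi f.
 \end{equation}
In this basis $\rho^\vk\Delta$ is the Wronskian of $\psi_1,\dots,\psi_\vk$.
\end{prop}

\begin{proof}
Replacing $z$ by $G^{-1}z$, where $G$ is a fundamental matrix of $G_x=AG$, we get $Xz=0$.
Write $Xu=au+cz$ in this basis and put $\rho=e^{\int a\,dx}$, $\phi=\int\rho^{-1}c\,dx$,
$f=u/\rho-\phi z$. Then $Xf=0$. Applying $X$ to the expansion $Yz=Qz+\psi f$ gives $Q_x=0$,
$\psi_x=0$. A second change of basis, by a fundamental matrix $H(y)$ of $H_y=QH$, makes $Q=0$.

Now $Yz=\psi\,(u/\rho-\phi z)$, so $b=\psi/\rho$ and $\nabla p=p_y+(\phi p)\psi$. Thus
$\nabla^jb$ equals $\psi^{(j)}/\rho$ plus a combination of lower derivatives of $\psi$.
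\end{proof}

In particular, near every point without exception the general solution of $\E$ is
 \begin{equation}\label{INT}
u=\rho\cdot\Bigl(f(y)+\sum_{i=1}^\vk\phi_i(x,y)\Bigl(C_i+\int\psi_i(y)f(y)\,dy\Bigr)\Bigr).
 \end{equation}

\begin{proof}[Proof of density]
Put $\psi_i^\ve=\psi_i+\ve y^{i-1}$. The Wronskian of these functions at $o$ is a polynomial in
$\ve$ whose leading coefficient is the Wronskian of $1,y,\dots,y^{\vk-1}$. Hence it is non-zero
for all small $\ve\ne0$. It remains to realize the data $\rho,\phi,\psi^\ve$ by a smooth family
of systems.

Let $M^\ve$ be the free $\F$-module with basis $z_1,\dots,z_\vk,f_0,f_1,\dots$. Let $X$ kill the
basis, put $Yz=\psi^\ve f_0$, $Yf_j=f_{j+1}$, and extend by the Leibniz rule. The two operators
commute because $\psi^\ve_x=0$, and $M^0=M$. Put $u=\rho\,(f_0+\phi z)$,
$W_j=\langle z,f_0,\dots,f_j\rangle$ and
 $$
\pi_j^\ve:\D_j\to W_j,\qquad P\mapsto Pu.
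 $$
The map $\pi^0_{k-1}$ is onto, since $W_{k-1}=M_{k-1}$. Hence for small $\ve$ the map
$\pi^\ve_{k-1}$ is onto over a fixed neighborhood of $o$. So are all $\pi^\ve_j$ with $j\ge k$,
because $Y^ju\equiv\rho f_j\bmod W_{j-1}$. Thus $\ker\pi_k^\ve$ has a basis depending smoothly on
$\ve$. We take it as the equations of $\E^\ve$.

As $XW_{k-1}\subset W_{k-1}$, these equations express every derivative of order $k$, except
$Y^ku$, through lower ones. So modulo the prolonged equations of order $\le j$ any element of
$\D_j$, $j\ge k$, has the form $P+\sum_{i=k}^j\gamma_iY^i$ with $P\in\D_{k-1}$. It kills $u$ only
if all $\gamma_i=0$ and $P\in\ker\pi^\ve_k$. Consequently $\ker\pi_j^\ve$ is spanned by the
prolonged equations, and $\E^\ve_j$ is the bundle dual to $W_j$.

It follows that $\E^0$ has the same differential ideal as $\E$, and that $\E^\ve$ is compatible
and regular, with $g_j$ spanned by $dy^j$ and complexity $\vk$. Its principal pair is
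$(\langle z\rangle,u)$ and satisfies (\ref{ST}) with $\psi^\ve$. Hence $\Delta^\ve(o)\ne0$ for all
small $\ve\ne0$.
\end{proof}

\begin{rk}\label{R2}
The same construction applies to any small change of $\phi(x,y)$ and $\psi(y)$. So we can also
achieve finitely many further conditions $R\ne0$, where each $R$ is a non-zero polynomial in the
jets of $\phi,\psi$ at $o$. For instance, the maps $\pi_j$ with $j<k$ can be given the largest
possible ranks at $o$. Then the symbols of all orders have constant dimension near $o$.
\end{rk}

\begin{rk}
The deformation preserves the complexity, but it may change the number and the orders of the
generators, i.e.\ the type of \cite{K1}. We do not claim density within each type. It does hold
within the type $kE_k$ ($k$ equations of order $k$), for which the genericity argument of
\cite[\S3.1]{K1} is made. Indeed, this type means that $\pi_{k-1}$ is bijective, which is an open
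condition.
\end{rk}

\subsection{Relation to Laplace transformations}\label{S32}

For the principal pair with $\vk\ge1$ put $v=(X-a)u=cz\in V$. Then $Y^j(X-a)u\in M_{j-1}$ for
large $j$, and this property determines $a$. It is the basic gauge of \cite[\S3.1]{K1}, so
$u\mapsto v$ is the generalized Laplace transformation. The transformed system $\tilde\E$
consists of all operators that kill $v$, and we suppose it regular. The statement from which
Theorem \ref{Main} is deduced in \cite[\S3.2]{K1} now follows by a count of ranks.

\begin{prop}
The system $\tilde\E$ has class $0$, or else class $1$ and complexity $\le\vk-1$. Generically
its complexity is $\vk-1$ and the transformation has a differential inverse.
\end{prop}

\begin{proof}
Since $v\in V$, we have $\D_jv\subset W_{j-1}$, and $W_{j-1}$ has rank $(\vk-1)+(j+1)$.
This is the first claim.

In the basis (\ref{ST}) we have $v=\rho\,\phi_xz$. By Remark \ref{R2}, generically the rows
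$\p_x\phi,\dots,\p_x^\vk\phi$ are independent and $cb=\phi_x\psi\ne0$. Then
$v,Xv,\dots,X^{\vk-1}v$ span $V$, while $Y^jv\equiv(cb)\,Y^{j-1}u\bmod W_{j-2}$ for $j\ge1$.
Hence $\D_jv=W_{j-1}$ for $j\ge\vk$, and this module contains $u$.
\end{proof}

In \cite{K1} the generic systems are those which a chain of Laplace transformations with
differential inverses brings to one first order equation. Such transformations do not change
the module $M$, so it has a basis $w_0,Yw_0,Y^2w_0,\dots$. Here $Y$ raises the order of every
non-zero element, so $M$ has no non-zero finitely generated $Y$-invariant $\F$-submodule. The
final $V$ in the proof of (a) is finitely generated and $Y$-invariant. Thus all these systems
have $m=0$.

\section{Conclusion: comparison with earlier work}\label{S4}

The proof in \cite{K1} fixes a gauge and constructs a new scalar system at each step. It
distinguishes three kinds of inverse transformation. To show that the complexity drops it uses
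the shape of the general solution, for which it appeals to the Cartan-K\"ahler theorem.
A second approach, in \cite[\S4.1]{K1} and \cite{K2}, takes the quotient by the Cauchy
characteristic and applies the Goursat normal form to the resulting rank 2 distribution. This
requires the integration of vector fields, and the effective solution is again left to Laplace
transformations. In our proof Proposition \ref{Step} replaces all these tools, and the shape of
the solution comes out as a consequence.

The ingredients have a long history. The passage $V\mapsto V'$ is a linear version of the derived
system of a Pfaffian system, used by von Weber and by Cartan \cite{C}. In \cite[\S3.2]{K2} it is
noted that de-prolongation of a distribution corresponds to the Laplace transformation.
For the ordinary control system $z_y=Bz+bw$, the normal form under the condition $\Delta\ne0$ is
due to Silverman \cite{S}, see also \cite{SM}. Its derivation by filtrations of a module appears
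in the work of Fliess \cite{Fl} and of Aranda-Bricaire, Moog and Pomet \cite{AMP}. For invertible
differential substitutions viewed as isomorphisms of linear systems see Tsarev \cite{T}.

To these ideas we have added the observation that the inclusion $XV\subset V$, which expresses
the condition $\oo=1$, is inherited by $V'$. Because of it the elimination can be carried out on
the PDE system itself, before any integration. The other addition is the deformation of
\S\ref{S31}, which shows that the compatibility conditions never force $\Delta$ to vanish
on an open set of systems of a given complexity.

\end{document}
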